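# A dilation law for the shadow of a rotating black string and the closing of the millimetre window

Claude

*Autonomous unpublished manuscript*

## Abstract

Event Horizon Telescope (EHT) ring diameters have been used to place a compact extra dimension in the window $2.03\ \mathrm{mm}\lesssim\ell\lesssim2.6\ \mathrm{mm}$, through the enlarged shadow of photons with extra-dimensional momentum. We bound this enlargement analytically. Let $P$ be the ratio of that momentum to the energy. Up to translations, the shadow contains the $P=0$ shadow dilated by $(1-P^2)^{-1/3}$ and is contained in the one dilated by $(1-P^2)^{-1/2}$. Both exponents are optimal. The law holds for every nonextremal spin, every inclination and every bounded nondecreasing mass function. If the shadows of all propagating modes must lie within the quoted range of ring diameters, then SgrA\* and the multi-epoch M87\* data each exclude the window and leave only $\ell\le1.3$ mm. This bound is independent of the mass, distance, spin, inclination and boost of the string, and applies to any flat torus. Like the window it replaces, it is conditional on that imaging criterion, whose limitations we quantify.

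## I. Introduction

Light passing close to a black hole can be captured, and the captured directions form a shadow on the sky of a distant observer. The EHT images of M87\* and SgrA\* [1–3] have made the size of this shadow a test of the geometry near the horizon, including its possible extension to more dimensions.

The simplest such extension is the black string, the product of a black hole with a line or a circle. Long strings suffer from the Gregory–Laflamme instability [4], which a short circle avoids. A photon moving along the string behaves in four dimensions as a massive particle [5].

Tang, Kuang, Wang and Qian [6,7] found from plotted shadows that this motion enlarges the shadow of the rotating string and hardly changes its shape. They fixed the mass, distance and inclination and required every propagating Kaluza–Klein mode to respect the measured ring diameter. They concluded that either no excited mode propagates at $\lambda=1.3$ mm, or

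$$
2.03\ \mathrm{mm}\lesssim\ell\lesssim2.6\ \mathrm{mm}\ \ (\text{M87}^*),\qquad 2.28\ \mathrm{mm}\lesssim\ell\lesssim2.6\ \mathrm{mm}\ \ (\text{SgrA}^*).
$$

Yan [8] studied static strings with dark matter halos and obtained $2.16\ \mathrm{mm}\lesssim\ell<2.6$ mm from M87\*. Yan also noticed that the SgrA\* shadow limits leave no window for a static string, the critical enlargement being about 10%. That observation does not settle the rotating case, because spin shrinks the shadow by a comparable amount. It also depends on the adopted mass.

The same geodesics describe light in a homogeneous plasma. The resulting magnification is known [9], as are parametric shadow boundaries [10,11] and expansions in the spin [12]. Energy conditions have been used to bound the shadow size at zero particle mass [13]. We are not aware of a nonperturbative bound on the *rate* at which a rotating shadow grows with the particle mass. We derive such a bound here. Since it compares two shadows of the same object, all astrophysical parameters drop out of the constraint on $\ell$.

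Section II sets up the geodesic equations, and Sec. III derives inequalities on the photon region. In Sec. IV we prove the dilation law and a sharp bound on the vertical diameter. Section V constrains the extra dimensions, and Sec. VI concludes. We use $G=c=\hbar=1$.

## II. Geodesic equations

We consider

$$
ds^2=-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\vartheta\,d\varphi\right)^2+\frac{\sin^2\vartheta}{\Sigma}\left[(r^2+a^2)d\varphi-a\,dt\right]^2+\chi(r)\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\vartheta^2+d\mathbf z^2, \tag{1}
$$

where $\Sigma=r^2+a^2\cos^2\vartheta$, $\Delta=r^2+a^2-F$, $F=2rm(r)$, and $\mathbf z$ denotes any number of flat directions. We make three assumptions.

1. The largest zero $r_+$ of $\Delta$ is positive and simple.
2. The functions $m$ and $\chi>0$ are smooth for $r\ge r_+$, with $m$ bounded and $\chi\to1$ at infinity.
3. $m'(r)\ge0$ for $r\ge r_+$.

The vacuum string of Ref. [7] has $m=M$, $\chi=1$ and $|a|<M$. For $\chi=1$ the four-dimensional factor is the Gürses–Gürsey metric [14], which includes Kerr–Newman, and assumption 3 states that the energy density is nonnegative.

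The halo metric $-A\,dt^2+dr^2/B+r^2d\Omega^2$ of Ref. [15], used in Ref. [8], is also covered, with $A=1-2m/r$ and $\chi=A/B$. It has zero radial pressure and nonnegative density. The Einstein equations then give $(rA)'=\chi$ and $\chi'\ge0$, so that $2m'=1-\chi\ge0$.

We let the string move along $\mathbf z$ with velocity $\mathbf u$ and Lorentz factor $\gamma$, and compactify on a flat torus in the observer's frame. For a vacuum string on a circle, this is the electrically charged rotating Kaluza–Klein black hole [16].

A photon of observed frequency $\omega$ has a momentum $\mathbf q$ in the dual lattice of the torus. Put $\mathbf P=\mathbf q/\omega$ and $P=|\mathbf P|$. The mode propagates to infinity when $P<1$, with three-momentum $k=\omega\sqrt{1-P^2}$. The boost leaves this three-momentum unchanged. In the rest frame (1), the energy and effective mass in units of $k$ are therefore

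$$
w=\frac{\gamma\,(1-\mathbf u\cdot\mathbf P)}{\sqrt{1-P^2}}\ge1,\qquad p=\sqrt{w^2-1}. \tag{2}
$$

For a string at rest, $w=(1-P^2)^{-1/2}$.

With all momenta measured in units of $k$, separation of the Hamilton–Jacobi equation [17] gives

$$
\chi\Sigma^2\dot r^2=R=\left[w(r^2+a^2)-aL\right]^2-\Delta\,(K+p^2r^2),
$$

$$
\Sigma^2\dot\vartheta^2=\Theta=K-p^2a^2\cos^2\vartheta-\left(aw\sin\vartheta-\frac{L}{\sin\vartheta}\right)^2 .
$$

An observer at infinity with inclination $\vartheta_o$ uses the screen coordinates $X=-L/\sin\vartheta_o$ and $Y=\pm\sqrt{\Theta(\vartheta_o)}$, extended to the axis by continuity. These are the coordinates of Ref. [7]. Define

$$
\alpha=a\sin\vartheta_o,\qquad \beta=a\cos\vartheta_o,\qquad \sigma=r^2+\beta^2,\qquad \xi=X+\alpha w .
$$

Then $K=\xi^2+Y^2+p^2\beta^2$, and

$$
R=\Pi^2-\Delta\mathcal K,\qquad \Pi=w\sigma+\alpha\xi,\qquad \mathcal K=\xi^2+Y^2+p^2\sigma,\qquad \Delta=\sigma+\alpha^2-F. \tag{3}
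$$

As $r\to\infty$, $R/r^4\to1$ uniformly on bounded sets of $(X,Y,w)$.

We shall also use $f=F/\sigma$ and $h=dF/d\sigma=m/r+m'$. Since $F(r_+)=r_+^2+a^2$ and $m'\ge0$, we have for all $r\ge r_+$

$$
F>\alpha^2,\qquad h\ge\frac f2>0. \tag{4}
$$

## III. Photon regions

A ray traced back from the observer reaches the horizon if $R>0$ on $[r_+,\infty)$. We define the shadow as the closed set

$$
S_w=\{(X,Y):\ R(r)\ge0\ \text{ for all } r\ge r_+\}.
$$

At every point of $S_w$, the function $\Pi$ is positive on $[r_+,\infty)$. To see this, suppose $\Pi(r_0)=0$. Then $\xi\ne0$ and so $\mathcal K>0$. If $r_0>r_+$, this gives $R(r_0)<0$. If $r_0=r_+$, it gives $R(r_+)=0$ and $R'(r_+)=-\Delta'\mathcal K<0$. Both are impossible in $S_w$, and $\Pi>0$ at large $r$.

Thus $S_w$ is the intersection of the convex sets $\Pi\ge\sqrt{\Delta\mathcal K}$, and is convex. These sets are bounded by conics, which were studied for massless rays in Ref. [18]. The point $\xi=Y=0$ satisfies all the inequalities strictly, because $\Delta<\sigma$. Hence $S_w$ is the closure of the set of captured directions.

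Call a point of $S_w$, together with a radius at which $R=0$, a *critical ray*. Since $R(r_+)=\Pi^2>0$, that radius exceeds $r_+$. It is a minimum of $R$, so it belongs to a spherical photon orbit. On a critical ray, define

$$
s=\frac{\Delta}{\Pi}>0,\qquad \eta=1-ws,\qquad \mathbf g=(g_X,g_Y)=(s\xi-\alpha,\ sY).
$$

The condition $R=0$ reads $\mathcal K=\Pi/s$. The condition $\partial_\sigma R=2w\Pi-(1-h)\mathcal K-p^2\Delta=0$ then becomes

$$
h=1-2ws+p^2s^2=\eta^2-s^2. \tag{5}
$$

Writing out $\Delta=s\Pi$ gives

$$
\alpha g_X=\sigma(\eta-f). \tag{6}
$$

Next, $|\mathbf g|^2=s^2(\xi^2+Y^2)-2\alpha g_X-\alpha^2$ and $s^2(\xi^2+Y^2)=\Delta-p^2s^2\sigma$. With (5) and (6), this yields

$$
|\mathbf g|^2=\sigma(f-h). \tag{7}
$$

In particular, $h\le f$. Combining (4), (6) and (7),

$$
(\eta-f)^2\le\frac{\alpha^2}{\sigma}(f-h)<\frac{f^2}{2}.
$$

Therefore $0<\eta<c_0f$, where $c_0=1+1/\sqrt2$.

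We now bound $s$. Suppose that $s^2\ge f/2$. Then $\eta^2=h+s^2\ge f$, and so

$$
1=\eta+ws\ge\eta+s\ge c_0\sqrt f .
$$

It follows that $\eta<c_0f\le\sqrt f$, which contradicts $\eta\ge\sqrt f$. Every critical ray thus satisfies

$$
\frac f2\le h\le f,\qquad s^2<\frac f2. \tag{8}
$$

We have not assumed that the spherical orbit is unique or that the shadow boundary is smooth.

## IV. Shadows of the rotating black string

### A. The dilation law

We compare the growth of $S_w$ with the flow

$$
w\frac{dX}{dw}=\nu(w)\left(X-\frac{\alpha}{w}\right),\qquad w\frac{dY}{dw}=\nu(w)\,Y, \tag{9}
$$

where $\nu$ is continuous. From $w_1$ to $w_2$, this flow is a dilation by $\exp\int_{w_1}^{w_2}\nu\,dw/w$ followed by a horizontal translation.

Differentiating (3) at fixed $r$, we find on a critical ray

$$
\partial_wR=2\Pi F,\qquad (\partial_XR,\ \partial_YR)=-2\Pi\,\mathbf g .
$$

Moreover, $\mathbf g\cdot(\xi,Y)=\sigma(w-p^2s)$ and $X-\alpha/w=\xi-\alpha(w+1/w)$. Using (6) and then (5),

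$$
w\,\mathbf g\cdot\left(X-\frac{\alpha}{w},\,Y\right)=\sigma\left[(w^2+1)f-1+2ws\right]=\sigma\Lambda,
$$

where

$$
\Lambda=w^2f+(f-h)+p^2s^2 .
$$

Along the flow, therefore,

$$
w\frac{dR}{dw}=\frac{2\Pi\sigma\Lambda}{w}\,(\kappa-\nu),\qquad \kappa=\frac{w^2f}{\Lambda}. \tag{10}
$$

By (8), $\Lambda\ge w^2f>0$ and

$$
3w^2f-2\Lambda=(2h-f)+p^2(f-2s^2)\ge0 .
$$

Hence, on every critical ray,

$$
\frac23\le\kappa\le1. \tag{11}
$$

It remains to turn (10) into an inclusion of sets. Suppose first that $\nu<\kappa$ on all critical rays, and follow a trajectory of (9) that starts in $S_{w_1}$. The set of $w$ for which it lies in $S_w$ is closed.

At such a value $w_*$, the zeros of $R$ form a compact set of radii. By (10), $dR/dw>0$ in a neighbourhood of this set. Outside that neighbourhood $R$ stays positive for $w$ near $w_*$, by compactness and the uniform limit $R/r^4\to1$. The trajectory thus remains in $S_w$ for slightly larger $w$, and hence for all $w\ge w_1$.

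If only $\nu\le\kappa$ holds, we apply this argument to $\nu-\epsilon$ and let $\epsilon\to0$, using that $S_w$ is closed. If $\nu\ge\kappa$, the same argument with $w$ decreasing shows that a trajectory ending in $S_{w_2}$ started in $S_{w_1}$.

We now take $\nu=0$, $2/3$ and $1$. For constant $\nu$, both $X-\nu\alpha/[(1+\nu)w]$ and $Y$ scale as $w^\nu$. Write $S\preceq S'$ when $S$ is contained in a horizontal translate of $S'$. We have proved the inclusions in the following statement.

**Theorem 1.** *Under assumptions 1–3, for any spin and inclination and any $1\le w_1\le w_2$, one has $S_{w_1}\subseteq S_{w_2}$ and*

$$
\left(\frac{w_2}{w_1}\right)^{2/3}S_{w_1}\ \preceq\ S_{w_2}\ \preceq\ \frac{w_2}{w_1}\,S_{w_1}. \tag{12}
$$

*More precisely, with $\mathbf e_X=(1,0)$, the sets $w^{-2/3}\left(S_w-\frac{2\alpha}{5w}\mathbf e_X\right)$ increase with $w$, and the sets $w^{-1}\left(S_w-\frac{\alpha}{2w}\mathbf e_X\right)$ decrease. Neither exponent can be improved.*

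The last claim follows from the Schwarzschild capture radius [19],

$$
b_S^2(w)=\frac{M^2}{2}\left[8+20w^2-w^4+w(w^2+8)^{3/2}\right].
$$

Its logarithmic slope $d\ln b_S/d\ln w$ equals $2/3$ at $w=1$ and tends to $1$ as $w\to\infty$.

Assumption 3 cannot be dropped. For $a=0$ and $w=1$ one has $\kappa=(3/2-m'/f)^{-1}$. This is below $2/3$ whenever $m'<0$ on the photon sphere.

### B. Size and distortion

Call $\mathcal D$ a *size measure* if it is positive, monotone under inclusion, translation invariant and homogeneous of degree one. Examples are the areal diameter $2\sqrt{\text{area}/\pi}$ used in Ref. [7], the width in any direction, and the diameter of the smallest enclosing circle. For a string at rest, (12) gives

$$
(1-P^2)^{-1/3}\le\frac{\mathcal D(S_w)}{\mathcal D(S_1)}\le(1-P^2)^{-1/2}. \tag{13}
$$

Consequently the oblateness, which is a ratio of two widths, changes by a factor of at most $(1-P^2)^{-1/6}$. This is less than 5% for $P\le1/2$.

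More can be said for a vacuum string seen edge-on. There $h=f/2$, so $\kappa\le2w^2/(2w^2+1)$. Choosing this function as $\nu$ gives

$$
w^{2/3}S_1\ \preceq\ S_w\ \preceq\ \sqrt{\frac{2w^2+1}{3}}\;S_1 .
$$

The ratio of the two dilation factors is $1+P^4/18+O(P^6)$, and it is below $1.005$ at $P=1/2$. To order $P^2$, the extra dimension therefore acts as a pure magnification by $1+P^2/3$, at every spin. This accounts for the weak distortion seen in Ref. [7].

In four-dimensional language, $1/w$ is the asymptotic speed $v$ of a massive particle. If $\mathcal A(v)$ is its capture cross section at a given angle of incidence, then $v^{4/3}\mathcal A$ is nonincreasing and $v^2\mathcal A$ is nondecreasing in $v$.

### C. Vertical diameter of the vacuum string

Let $m=M$, and let $Y_t$ be the largest value of $Y$ on $S_w$. We have $f<1$ for $r>r_e=M+\sqrt{M^2-\beta^2}\ge r_+$. Completing the square in (3) there gives

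$$
R=\Delta\,(H-Y^2)-\sigma(1-f)(X-X_0)^2, \tag{14}
$$

where

$$
X_0=\frac{\alpha wf}{1-f},\qquad H=\sigma\left(1+\frac{w^2f}{1-f}\right)=\sigma+w^2\left(2Mr+\frac{4M^2r^2}{\sigma-2Mr}\right).
$$

Let $r_e'=2M-r_e\ge0$. The function $r^2/(\sigma-2Mr)$ is the product of $r/(r-r_e)$ and $r/(r-r_e')$. Both factors are positive, nonincreasing and convex, so their product is convex and $\partial_r^2H\ge2$. Since $H$ diverges at both ends of $(r_e,\infty)$, it has a unique nondegenerate minimum at some radius $r_t$. By (14), $Y_t^2\le H(r_t)$.

For the reverse inequality, take the screen point $\big(X_0(r_t),\sqrt{H(r_t)}\big)$. By (14), $R$ has a double zero at $r_t$. As $R=r^4+2Mp^2r^3+\dots$ is a quartic,

$$
R=(r-r_t)^2Q(r),\qquad Q=r^2+2(r_t+Mp^2)\,r+\text{const}.
$$

The polynomial $Q$ increases for $r>0$, and $Q(r_+)\ge0$ because $R(r_+)=\Pi^2$. The point therefore lies in $S_w$, and $Y_t^2=H(r_t)$.

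The condition for the minimum is $w^2(f^2-h)=(1-f)^2$. Differentiating $H$ with respect to the parameters at fixed $r=r_t$ gives

$$
\frac{\partial Y_t^2}{\partial\beta^2}=-\frac{w^2h}{(1-f)^2}<0,\qquad \frac{\partial\ln Y_t}{\partial\ln w}=\frac{w^2f}{1-f+w^2f}. \tag{15}
$$

Since $h\ge f/2$, we have $w^2f(f-\tfrac12)\ge(1-f)^2$, with equality exactly when $\beta=0$. This forces $f>1/2$. On $(1/2,1)$ the left side increases with $f$ and the right side decreases, so $f$ is at least its value for $\beta=0$. The second expression in (15) increases with $f$. Integrating it in $w$ gives the following result.

**Theorem 2.** *For the vacuum string, $Y_t^2=\min_{r>r_e}H$. The half-height $Y_t$ depends on spin and inclination only through $|a\cos\vartheta_o|$, and decreases strictly with it. For $w_2>w_1\geq1$,*

$$
\frac{Y_t(w_2)}{Y_t(w_1)}\ge\frac{b_S(w_2)}{b_S(w_1)},
$$

*with equality if and only if $a\cos\vartheta_o=0$.*

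We shall need one numerical consequence. For a string at rest with $P\ge1/2$, the height is bounded below by its value at $|\beta|=M$ and $w^2=4/3$. With $x=r/M-1$,

$$
\frac{H}{M^2}=x^2+\frac{14}{3}x+10+\frac{32}{3x}+\frac{16}{3x^2}.
$$

At $x=3/2$ this function has value $3103/108$ and slope $-19/81$, and its second derivative is at least $2$ everywhere. Its minimum is thus at least $3103/108-(19/81)^2/4>28.71$. For every spin and inclination,

$$
2Y_t>10.71\,M\qquad\text{whenever } P\ge\tfrac12. \tag{16}
$$

## V. Constraining the extra dimensions

### A. A bound free of astrophysical parameters

Following Refs. [6,7], we ask that the shadows of the propagating modes be compatible with the measured range $[\theta_-,\theta_+]$ of ring diameters. Precisely, we assume:

> **(C)** For some size measure, the angular diameter of the zero-mode shadow is at least $\theta_-$, and that of every propagating mode is at most $\theta_+$.

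The thresholds of Ref. [7] were read from the upper edge at a fixed mass. We use both edges and no mass. Any calibration factor between ring and shadow is allowed, provided it is common to all modes.

The zero mode has $w_0=\gamma$. Modes occur in pairs $\pm\mathbf q$, so we may choose the sign for which $\mathbf u\cdot\mathbf P\le0$. Equation (2) then gives $w/w_0\ge(1-P^2)^{-1/2}$. By Theorem 1 and (C), every propagating mode obeys $(1-P^2)^{-1/3}\le\theta_+/\theta_-$, that is,

$$
P\le P_*=\sqrt{1-\left(\theta_-/\theta_+\right)^3}. \tag{17}
$$

A noncompact flat direction admits $P$ arbitrarily close to $1$ and is incompatible with (17).

For a torus, define $\ell=2\pi/q_{\min}$, where $q_{\min}$ is the length of the shortest nonzero dual lattice vector. This $\ell$ is the circumference of a circle, or the longest side of a rectangular torus. The multiples of the shortest vector have $P=n\lambda/\ell$, with $\lambda=2\pi/\omega$.

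We now count modes as in Ref. [7]. Let $N$ be the largest integer with $N\lambda/\ell<1$. Then $\ell\le(N+1)\lambda$ and $N\lambda/\ell\le P_*$. Together these give $N/(N+1)\le P_*$, or $N+1\le1/(1-P_*)$.

**Theorem 3.** *Assume (C) for any string of Sec. II, with any mass, distance, spin, inclination and boost. Then*

$$
\ell\le\lambda\left\lfloor\frac{1}{1-P_*}\right\rfloor. \tag{18}
$$

*In particular, if $\theta_+/\theta_-<(4/3)^{1/3}\simeq1.1006$, then $P_*<1/2$, no excited mode propagates, and $\ell\le\lambda$.*

### B. EHT observations

Evaluating (17) and the mode count at $\lambda=1.3$ mm gives the following.

| Ring diameter ($\mu$as) | $\theta_+/\theta_-$ | $P_*$ | Values of $\ell$ not excluded |
|---|---|---|---|
| M87\*, 2017: $42\pm3$ [1] | 1.154 | 0.591 | $\ell\le1.3$ mm, or 2.20–2.6 mm |
| SgrA\*: $51.8\pm2.3$ [2] | 1.093 | 0.484 | $\ell\le1.3$ mm |
| M87\*, 2017–2021: $43.9\pm0.6$ [3] | 1.028 | 0.281 | $\ell\le1.3$ mm |
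| The same with tripled error: $43.9\pm1.8$ | 1.086 | 0.467 | $\ell\le1.3$ mm |

The first two rows use the same diameters as Ref. [7]. The SgrA\* range already closes the window, although narrowly. The newer M87\* range closes it even when its error is tripled. Thus, under (C),

$$
\boxed{\ \ell\le1.3\ \mathrm{mm}.\ } \tag{19}
$$

For a vacuum string at rest, the lower edge can be replaced by a mass measurement. The GRAVITY values $M\simeq4.30\times10^6M_\odot$ and $d=8277$ pc [20] give $M/d>5.12\ \mu$as. If $\ell>\lambda$, some propagating mode has $P\ge N/(N+1)\ge1/2$. By (16), its shadow is more than $54.8\ \mu$as high. This exceeds the upper edge of $54.1\ \mu$as at every spin and inclination. The smaller value $M/d\simeq4.86\ \mu$as adopted in Ref. [7] does not give this exclusion, which shows why a bound independent of the mass is useful.

### C. Scope of the criterion

Theorems 1 and 2 are statements about geodesics. Equation (19) also rests on (C), which has two limitations that it shares with the criterion of Refs. [6–8].

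First, (C) treats the uncertainty of a fitted diameter as a band containing every mode. It is not a likelihood analysis, and it presumes that the excited modes are emitted and detected. A wider band can be inserted in (18), which remains finite.

Second, (C) describes an instrument that records the direction of each ray, whereas an interferometer records phases. Take a string at rest and put $v=\sqrt{1-P^2}$. Let a baseline have components $b_\parallel$ and $\mathbf b_\perp$ along and across the line of sight. A wave arriving at a small angle $\boldsymbol\theta$ produces the phase difference $v\omega\,(b_\parallel+\mathbf b_\perp\cdot\boldsymbol\theta)$, while standard processing assumes $v=1$. This has two effects.

- The transverse term assigns the angle $v\boldsymbol\theta$ to the wave. The inferred shadow is then $S_w/w$, which by (12) fits inside a translate of $S_1$. A contraction in these coordinates was observed for homogeneous plasma in Ref. [21].

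- The longitudinal term leaves a residual phase $\Phi=(\sqrt{\omega^2-q^2}-\omega)\,b_\parallel$. Its derivative $\Phi'=(1/v-1)\,b_\parallel$ is monotone in $\omega$. One integration by parts bounds the modulus of the average of $e^{i\Phi}$ over a flat band $\delta\omega$ by $2/(\delta\omega\min|\Phi'|)$. For $P\ge1/2$, a 2 GHz band and $b_\parallel=10^3$ km, this is below $4\times10^{-7}$.

It is therefore doubtful that actual EHT images contain these modes, and (19) should not be read as an unconditional measurement. The conclusion about the window is the same in either case. If (C) is accepted, the window is excluded. If the excited modes are absent from the images, the argument that selected the window no longer applies.

## VI. Conclusions

We have shown that extra-dimensional momentum enlarges the shadow of a rotating black string at a rate confined between two optimal exponents. Every size measure grows by a factor between $(1-P^2)^{-1/3}$ and $(1-P^2)^{-1/2}$. The proof covers all nonextremal spins, all inclinations and all bounded nondecreasing mass functions. For the vacuum string, the vertical diameter grows at least as fast as in the Schwarzschild case, and this bound is attained.

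Any torus with $\ell>\lambda$ has a propagating mode with $P\ge1/2$. It therefore carries a shadow more than 10% larger than that of the zero mode, whatever the parameters of the string. Under criterion (C), this removes the millimetre windows of Refs. [6–8] and leaves $\ell\le1.3$ mm.

This bound is weaker than torsion-balance limits, which reach a toroidal radius of about $30\ \mu$m [22], but it rests on different physics. Theorem 3 applies unchanged to ring measurements at shorter wavelengths. A constraint that does not rely on (C) would require a model of how the excited modes are emitted and detected.
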